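\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Gf}{\mathfrak{G}}
\newcommand{\Tf}{\mathfrak{T}}
\newcommand{\Nf}{\mathfrak{N}}
\newcommand{\Uf}{\mathfrak{U}}
\newcommand{\Cf}{\mathfrak{C}}
\newcommand{\Ef}{\mathfrak{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\sh}{\sharp}
\newcommand{\scn}{\mathrm{sc}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tot}{Tot}
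\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}

\title[Quasi-split Bruhat-Tits group schemes]{Affine Bruhat-Tits group schemes for quasi-split groups over a higher dimensional base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Bruhat-Tits models of a quasi-split reductive group, prescribed along a divisor of a regular scheme, extend to a smooth {\em affine} group scheme whenever the splitting field is tamely ramified with normal crossings. The concave functions and the residue characteristics are arbitrary. For arbitrary ramification and any normal base we give a necessary and sufficient condition for such an extension to exist, and we describe the component groups of its fibres. An example on $\mathbb A^3$ shows that a smooth schematic root datum need not come from any affine group scheme. The main tool is a smooth covering of the affine hull of a group scheme by translates of the affine hull of the normalizer of a torus.
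\end{abstract}
\maketitle

\small
\tableofcontents
\normalsize

\section{Introduction}\label{intro}

Let $\cO$ be a complete discrete valuation ring with fraction field $F$, and let $G$ be a quasi-split connected reductive $F$-group with relative root system $\Phi_F$. A function $f:\Phi_F\cup\{0\}\to\mathbb R$ is {\em concave} if $f(\sum b_j)\le\sum f(b_j)$ whenever both sides are defined. When $f(0)=0$, Bruhat and Tits \cite{bt2} attach to $f$ a smooth affine $\cO$-model $\Gf_f$ of $G$ with connected fibres. Linear functions give the parahoric models. The case $f(0)>0$, which includes the Moy-Prasad groups, is studied by Yu \cite{yu}. Bruhat and Tits build $\Gf_f$ from a {\em schematic root datum}, that is, from compatible models of a maximal torus and of the root groups. In \cite[3.9.4]{bt2} they consider bases of higher dimension, where their construction no longer yields affineness.

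Louren\c co \cite[Th\'eor\`eme 3.2.5]{lou} showed that a smooth schematic root datum over a noetherian ring comes from a smooth separated group scheme with connected fibres. Over a regular base of dimension at most two, the affine hull of this group scheme is smooth, by work of Raynaud (\cite[VII.3]{ray}, \cite[Proposition 3.2.7]{lou}). Affine models over two-dimensional rings such as $\cO[t]$, $\mathbb Z[t]$ and $\cO[[t]]$ are constructed in \cite{pz}, \cite{lou} and \cite{fhlr}.

In arbitrary dimension the problem was taken up, for split $G$, by Balaji and Pandey \cite{bp,bp2}. The main theorem of \cite{bp2} concerns a smooth quasi-projective scheme over a perfect field, a normal crossing divisor, and concave functions $f_i$ with $f_i(0)=0$ along its components. Under a tameness condition on the $f_i$, it asserts that the $\Gf_{f_i}$ are interpolated by a smooth affine group scheme with connected fibres. One point of this statement needs amending: the affine extension can have disconnected fibres where the components of the divisor meet (Example \ref{g2}). We therefore ask for a smooth affine extension, and then describe its components.

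The aim of this article is to treat all quasi-split groups, which is the generality of \cite{bt2}. We fix the following notation. Let $X$ be an integral normal noetherian scheme with function field $K$, and let $D=\sum_{i=0}^n D_i$ be any reduced divisor. Let $\zeta_i$ be the generic point of $D_i$, and set
\[
X_o:=X-D,\qquad X_i:=\Spec\widehat\cO_{X,\zeta_i},\qquad K_i:=\Frac\widehat\cO_{X,\zeta_i}.
\]
Let $G$ be a reductive group scheme on $X_o$ with a maximal torus $T$ contained in a Borel subgroup. Let $U^+$ and $U^-$ be the unipotent radicals of this Borel subgroup and of its opposite. Let $N$ be the normalizer of $T$, and $W=N_K/T_K$.

A {\em datum} is a choice, for each $i$, of a model $\Gf_{f_i}\to X_i$ attached to a concave function $f_i$ relative to $T_{K_i}$ (see \S\ref{local}). We allow $f_i(0)>0$. A group scheme of finite type on $X$ {\em interpolates} the datum if its restrictions to $X_o$ and to the $X_i$ are identified with $G$ and the $\Gf_{f_i}$, compatibly over the $K_i$. Gluing by elements $t_i\in T(K_i)$, as in \cite{bp2}, is included, since it only changes $f_i$ by a linear function.

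The datum defines a smooth affine group scheme $\Gf$ on an open set $\Omega\subset X$ whose complement has codimension at least two. Let $\Tf$, $\Nf$, $\Uf^\pm$ be the schematic closures of $T$, $N$, $U^\pm$ in $\Gf$. For a quasi-affine morphism $\pi:V\to X$ we write
\begin{equation}\label{hull}
V^\sh:=\Spec_X(\pi_*\cO_V)
\end{equation}
and call it the {\em hull} of $V$. A priori it is neither flat nor of finite type over $X$.

For regular $X$, we say that $T$ is {\em tame} if there is a normal crossing divisor $D'\subset D$ such that the splitting field of $T_K$ is unramified outside $D'$ and tamely ramified along $D'$. This condition does not involve the $f_i$, and it is empty for split groups. Here is the main theorem.

\begin{thm}\label{mt}
Let a datum on $X$ be given.
\begin{enumerate}
\item[a)] If $X$ is regular and $T$ is tame, then there is a unique smooth {\em affine} group scheme on $X$ which interpolates the datum.
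\item[b)] In general, such a group scheme exists if and only if $\Nf^\sh$, $\Uf^{+\sh}$ and $\Uf^{-\sh}$ are smooth over $X$. It is then equal to $\Gf^\sh$, and it contains the big cell $\Uf^{-\sh}\times\Tf^\sh\times\Uf^{+\sh}$ as an open subscheme.
\item[c)] Suppose that it exists. Let $\bar x$ be a geometric point over $x\in X$, and let $A$ be the strict henselization at $\bar x$. Let $W'_x$ be the image in $W(\Frac A)$ of the group of elements of $N(\Frac A)$ which are integral for $\Gf$ at all height one primes of $A$. Let $W_x$ be the Weyl group of the neutral component of $\Gf^\sh_{\bar x}$. Then $W_x$ is a normal subgroup of $W'_x$, and there is an exact sequence
\[
1\to\pi_0(\Tf^\sh_{\bar x})\to\pi_0(\Gf^\sh_{\bar x})\to W'_x/W_x\to1 .
\]
\end{enumerate}
\end{thm}

Thus the datum has a smooth affine interpolation with connected fibres exactly when the condition in b) holds and both outer terms in c) are trivial for every $x$. In a) there is no ground field, and $X$ may have mixed characteristic. Corollary \ref{nonqs} extends a) to groups which are not quasi-split.

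For ramification which is wild, or does not have normal crossings, the criterion can be made concrete. Let $\Phi$ be the relative root system of $G_K$. The absolute roots form a finite \'etale $K$-scheme $\coprod_{a\in\Phi}\Spec L_a$. Let
\begin{equation}\label{rootcover}
Y=\coprod_{a\in\Phi}Y_a\longrightarrow X
\end{equation}
be the normalization of $X$ in it. For regular $X$ we consider the following condition.
\begin{itemize}
\item[(CM)] For every \'etale $X'\to X$, every reflexive sheaf of rank one on $Y\times_XX'$ is Cohen-Macaulay, or equivalently is locally free over $X'$.
\end{itemize}
It holds, for instance, if $Y$ is regular or if $\dim X\le2$.

\begin{thm}\label{wild}
Let $X$ be regular. Assume that $\Phi$ is reduced or that $2$ is invertible on $X$.
\begin{enumerate}
\item[a)] If $\Gf^\sh$ is smooth for every parahoric datum for $G$, along every divisor of every connected \'etale $X$-scheme of finite type, then {\rm(CM)} holds.
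\item[b)] If {\rm(CM)} holds and $G$ is simply connected or adjoint, then $\Gf^\sh$ is smooth for every datum.
\item[c)] Let $G$ be arbitrary and let {\rm(CM)} hold. Assume either that $Y$ is regular, or that $X$ is excellent and the order of the centre of $G_\scn$ is invertible on $X$. Then $\Gf^\sh$ is smooth if and only if $\Tf^\sh$ is smooth.
\end{enumerate}
\end{thm}

Here $G_\scn$ is the simply connected cover of the derived group. One would like to replace $\Nf^\sh$ by $\Tf^\sh$ in Theorem \ref{mt} b), so that a smooth big cell always gives a smooth affine group scheme. By the result of Raynaud quoted above, this is possible over regular bases of dimension two. It fails in dimension three, in every characteristic.

\begin{thm}\label{counter}
Let $k$ be any field, $X=\Spec k[x,y,z]$, $L=K[u]/(u^2-zu+xy)$ and $G_K=\Res_{L/K}\PGL_2$. There is a parahoric datum along the reduced divisor of $x(z^2-4xy)$ with the following properties.
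\begin{enumerate}
\item[a)] The schemes $\Tf^\sh$ and $\Uf^{\pm\sh}$ are smooth. They form the big cell of a smooth quasi-affine group scheme $\Gf^\circ$ with connected fibres which interpolates the datum.
\item[b)] No flat affine group scheme interpolates the datum. Moreover, $\Gf^\circ$ is not a subgroup of any affine $X$-group scheme of finite type.
\end{enumerate}
\end{thm}

In characteristic $2$ this divisor is $xz=0$, which has normal crossings. In other characteristics the ramification is tame. So neither half of the hypothesis on $T$ can be dropped from Theorem \ref{mt} a). The example also shows that the existence theorem for affine group schemes \cite[3.8.1]{bt2} does not extend to regular rings of dimension three.

The use of the affine hull goes back to \cite{ray}, and in dimension two \cite{lou} controls its extra components by Iwahori-Weyl groups. In the tame case we use invariants of Weil restrictions, as in \cite{edi}, \cite{base}, \cite{pz} and \cite{bp}. The new ingredient is Theorem \ref{key}, which holds over any noetherian base and does not presuppose that the hull is flat or finitely generated.

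\subsubsection*{Layout}
In \S\ref{codimone} we set up the group scheme $\Gf$ and the formalism of hulls. In \S\ref{bigcell} we find the big cell and the neutral component inside $\Gf^\sh$. In \S\ref{normalizer} we prove Theorem \ref{key} and deduce parts b) and c) of Theorem \ref{mt}. In \S\ref{pieces} we describe the root groups as vector bundles and the components of $\Nf$ as torsors. Theorem \ref{mt} a) is proved in \S\ref{tame}, Theorem \ref{wild} in \S\ref{wildsec} and Theorem \ref{counter} in \S\ref{examples}. The appendix states the general results that we quote.

\section{The group scheme in codimension one and its hull}\label{codimone}

\subsection{Over a discrete valuation ring}\label{local}
Let $\cO$ and $F$ be as in \S\ref{intro}, with arbitrary residue field and normalized valuation $v$. Let $\cO^{sh}$ be a strict henselization, with fraction field $F^{sh}$. A morphism between the generic fibres of smooth affine $\cO$-schemes extends if and only if it respects $\cO^{sh}$-points \cite[1.7]{bt2}. In particular these points determine a smooth affine model.

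For $r\ge0$, let $\Tf_r$ denote the neutral component of the smooth affine model of $T_F$ whose group of $\cO^{sh}$-points is
\begin{equation}\label{Tr}
T_r:=\{t\in T(F^{sh})\mid v(\chi(t)-1)\ge r\text{ for all geometric characters }\chi\}.
\end{equation}
Thus $\Tf_0$ is the connected N\'eron model. For $r>0$ the geometric closed fibre of $\Tf_r$ has no nontrivial cocharacter. Indeed, such a cocharacter would lift to $\cO^{sh}$ by Theorem \ref{rigid}, and the lift would not map all units into $T_r$.

For a non-divisible root $b\in\Phi_F$, let $\Uf_{b,f}$ be the model of the root group defined in \cite[4.3]{bt2}. By $\Gf_f$ we mean a smooth affine model of $G_F$, with connected fibres, in which
\[
\prod_{b<0}\Uf_{b,f}\times\Tf_{f(0)}\times\prod_{b>0}\Uf_{b,f}
\]
is open. It is unique, because this cell generates its $\cO^{sh}$-points. For $f(0)=0$ it is constructed in \cite[4.6]{bt2}. For $f(0)>0$ see \cite{yu} when the residue field is perfect; in general we regard it as given with the datum. We use the following standard features of the construction.
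\begin{enumerate}
\item[(L1)] The conjugation action of the maximal split subtorus of $T_F$ extends to an action of the corresponding split $\cO$-torus on $\Gf_f$. The closure of $U^\pm$ is the product of the $\Uf_{b,f}$ with $\pm b>0$, in any order.
\item[(L2)] The $b$-weight space of $\Lie G_F$ is a line over the field of definition $F_b$ of an absolute root above $b$. If $\Phi_F$ is reduced or $2\in\cO^\times$, then in a fixed coordinate the $b$-weight space of $\Lie\Gf_f$ is the fractional ideal $\{v\ge f(b)+c_b\}$ of $F_b$, with $c_b$ independent of $f$.
\item[(L3)] If $f(0)=0$, the maps $G_\scn\to G\to G_\ad$ extend to the models attached to $f$, and induce isomorphisms on the $\Uf_{b,f}$.
\item[(L4)] An unramified base change of $\Gf_f$ is a model of the same kind, with the same value at $0$.
\end{enumerate}
At a codimension one point of $X_o$, the group scheme $G$ is itself such a model, with $f(0)=0$.

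\subsection{Over a big open set}\label{bigopen}
Call an open subset of a normal noetherian scheme {\em big} if its complement has codimension at least two. Each $\Gf_{f_i}$ descends to $\cO_{X,\zeta_i}$ by \cite[6.2, Proposition D.4]{blr}, and then spreads out to a neighbourhood of $\zeta_i$. Gluing with $G$, we get a smooth affine group scheme $\Gf$ with connected fibres on a big open set $\Omega\supset X_o$. Morphisms, isomorphisms and open immersions which exist over all codimension one local rings spread out in the same way. We shrink $\Omega$ for this purpose without comment. In particular, every group scheme interpolating the datum agrees with $\Gf$ over a big open set.

Let $\lambda:\Gm\to T$ be the sum of the positive coroots. By (L1), conjugation by $\lambda$ extends to an action of $\Gm$ on $\Gf$, which we write $(s,g)\mapsto{}^sg$. By Theorem \ref{dynamic}, the fixed subgroup and the two contracted subgroups are smooth and closed. They are therefore $\Tf$ and $\Uf^\pm$, and the big cell
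\begin{equation}\label{cell}
\Cf:=\Uf^-\times\Tf\times\Uf^+
\end{equation}
is open in $\Gf$.

\subsection{Hulls}
Call a quasi-compact open immersion $j:V\to V'$ {\em Hartogs} if $\cO_{V'}\to j_*\cO_V$ is an isomorphism. Big open subsets of normal noetherian schemes are examples. If $j$ is a Hartogs immersion of $X$-schemes, then $V$ is schematically dense, and every $X$-morphism from $V$ to a scheme affine over $X$ extends uniquely to $V'$. If $V$ is quasi-affine over $X$, then $V^\sh$ is the unique scheme affine over $X$ which contains $V$ as a Hartogs open subscheme. Unmarked products are over $X$.

\begin{lem}\label{hulls}
\begin{enumerate}
\item[a)] For a quasi-compact open immersion, being Hartogs is preserved by flat base change and can be checked after faithfully flat base change. Hulls commute with flat base change on $X$.
\item[b)] If $V$ is flat and quasi-affine over $X$, then $(V_\Omega)^\sh=V^\sh$. In particular, a flat affine $X$-scheme is the hull of its restriction to $\Omega$.
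\item[c)] Let $X$ be regular, and let $V$ be open in a smooth affine $X$-scheme $V'$. Then $V^\sh$ is open in $V'$, and hence is smooth.
\end{enumerate}
\end{lem}
\begin{proof}
Part a) is flat base change for direct images. Part b) follows by applying a) to $\Omega\subset X$. For c), note that $V'$ is regular. Discard the connected components of $V'$ which miss $V$, and then the irreducible components of $V'-V$ of codimension one. The latter form a Cartier divisor, so what remains is affine over $X$. It contains $V$ as a big open subset, so it is $V^\sh$.
\end{proof}

By b), the hull $\Gf^\sh$ does not depend on $\Omega$, and it is the only possible flat affine interpolation of the datum. Conversely, if the hull of an affine $\Omega$-group scheme is flat, then the group structure extends to it, by b) applied to its powers. So the question is whether $\Gf^\sh$ is smooth. By a), this question is local for the \'etale topology on $X$.

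\section{The big cell and the neutral component}\label{bigcell}

We shall use repeatedly that smoothness of a morphism is local on the source for the smooth topology.

\begin{prop}\label{neutral}
Assume that $\Tf^\sh$ and $\Uf^{\pm\sh}$ are smooth. Then $\Uf^{-\sh}\times\Tf^\sh\times\Uf^{+\sh}$ is open in $\Gf^\sh$. Further, $\Gf$ extends, together with its $\Gm$-action, to a smooth quasi-affine $X$-group scheme $\Gf^\circ$ with connected fibres, whose hull is $\Gf^\sh$.
\end{prop}
\begin{proof}
The action of $\Gm$ gives $\Lie\Gf=\mathfrak u^-\oplus\mathfrak t\oplus\mathfrak u^+$. Let $d$ be the function on $\Gf$ whose value at $g$ is the determinant of
\[
\mathfrak u^+\xrightarrow{\ \Ad(g)\ }\Lie\Gf\longrightarrow\mathfrak u^+ .
\]
It is invariant under $\Uf^-$ on the left and $\Uf^+$ on the right, and it is a unit on $\Tf$. Hence $\Cf$ lies in the open set $\Gf_d$ where $d$ is invertible. On the generic fibre $d$ vanishes on $N-T$, so $\Cf$ and $\Gf_d$ agree there by the Bruhat decomposition. Also $\Cf$ is dense in every fibre. Thus $\Cf$ is big in $\Gf_d$. Both are affine over $\Omega$, so they are equal. Passing to hulls, we get
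\[
(\Gf^\sh)_d=\Cf^\sh=\Uf^{-\sh}\times\Tf^\sh\times\Uf^{+\sh}.
\]

Let $\Gf'$ be the largest open subscheme of $\Gf^\sh$ which is smooth over $X$. It contains $\Gf$ and $\Cf^\sh$, and hence the unit section. Inversion extends to an automorphism of $\Gf^\sh$, which preserves $\Gf'$. The open subscheme $\Gf\times\Gf=\Gf'\times\Gf$ of $\Gf'\times\Gf^\sh$ is Hartogs. Hence $(g,h)\mapsto(g,gh)$ and its inverse extend to $\Gf'\times\Gf^\sh$. The resulting automorphism preserves the locus of smoothness over $X$, which is $\Gf'\times\Gf'$. So $\Gf'$ is stable under multiplication, and the group axioms hold by density. In the same way the action of $\Gm$ extends to $\Gf'$.

Let $\Gf^\circ$ be the neutral component of $\Gf'$. It is open \cite[VI$_{\rm B}$, 3.10]{sga3}. It is the image of $(\Cf^\sh\cap\Gf^\circ)^2$ under multiplication, so it is quasi-compact, and therefore quasi-affine over $X$. Its hull is $\Gf^\sh$ by Lemma \ref{hulls} b).
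\end{proof}

\section{Reduction to the normalizer of the torus}\label{normalizer}

The following theorem is the key step.

\begin{thm}\label{key}
Let $X$ be any noetherian scheme. Let $H$ be a smooth quasi-affine $X$-group scheme with connected fibres, on which $\Gm$ acts by group automorphisms with fixed subgroup $Z$. Let $M\subset H$ be the subfunctor of points $h$ for which $s\mapsto h\cdot{}^sh^{-1}$ factors through $Z$.

Then $M$ is a smooth closed subscheme of $H$, and $M^\sh$ is a closed subscheme of $H^\sh$ with $M^\sh\cap H=M$. The multiplication $H\times M\to H$ extends to a {\em smooth and surjective} morphism
\[
\mu:H\times M^\sh\longrightarrow H^\sh .
\]
\end{thm}
\begin{proof}
Put $P=H^\sh$. Since $H\times H\subset H\times P$ is Hartogs, left translation extends to an action of $H$ on $P$.

\smallskip
\noindent{\bf Step 1: Each point of $P$ defines a cocycle with values in $H$.}
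The morphism $\nu(h,s)=h\cdot{}^sh^{-1}$ extends to $\nu:P\times\Gm\to P$. By density, $\nu(p,1)$ is the unit section. So $V:=\nu^{-1}(H)$ is an open neighbourhood of $P\times\{1\}$. On $V\times_PV$ we have
\begin{equation}\label{cocycle}
\nu(p,st)=\nu(p,s)\cdot{}^s\nu(p,t),
\end{equation}
because this holds on the schematically dense open subscheme $H\times\Gm^2$. The right side lies in $H$, so $V$ is closed under multiplication. Over an algebraically closed field, every point of $\Gm$ is a product of two points of any given nonempty open set. Hence $V=P\times\Gm$.

Put $\tilde H=H\rtimes\Gm$ and $\tilde Z=Z\times\Gm$. Then $\tilde Z$ is the centralizer of $\Gm$ in $\tilde H$, and it is smooth and closed by Theorem \ref{dynamic}. By \eqref{cocycle}, the formula $u_p(s)=\nu(p,s)\cdot s$ defines a homomorphism $u:\mathbb G_{m,P}\to\tilde H_P$. By density,
\begin{equation}\label{equivariance}
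u_{gp}=g\,u_p\,g^{-1}\qquad(g\in H,\ p\in P).
\end{equation}

\smallskip
\noindent{\bf Step 2: A smooth covering of $P$.}
Let $P_1\subset P$ be the subfunctor on which $u_p$ factors through $\tilde Z$. Locally on $P$, the closed subscheme $u^{-1}(\tilde Z)$ of $\mathbb G_{m,P}$ is defined by finitely many Laurent polynomials, and $P_1$ is defined by their coefficients. Thus $P_1$ is a closed subscheme of finite presentation, and $P_1\cap H=M$. For the same reason
\[
Q:=\{(g,q)\in H\times P\mid g^{-1}u_qg\text{ factors through }\tilde Z\}
\]
is closed and of finite presentation in $H\times P$. By \eqref{equivariance}, the map $(g,p)\mapsto(g,gp)$ is an isomorphism $H\times P_1\simeq Q$. It identifies the action map $\mu:H\times P_1\to P$ with the projection $Q\to P$.

This projection is formally smooth. To see this, let $J$ be an ideal of square zero in a ring $R$, let $q\in P(R)$, and let $(g_0,q)\in Q(R/J)$. Lift $g_0$ to $g\in H(R)$. By Theorem \ref{rigid}, $g_0^{-1}u_qg_0$ lifts to a homomorphism $u':\mathbb G_{m,R}\to\tilde Z_R$. By the same theorem, $u'=\tilde h^{-1}g^{-1}u_qg\tilde h$ for some $\tilde h\in\tilde H(R)$ which is trivial modulo $J$. Write $\tilde h=ht$ with $h\in H(R)$ and $t\in\Gm(R)$. Since $t$ centralizes $\tilde Z$, the point $(gh,q)$ lies in $Q(R)$, and it lifts $(g_0,q)$.

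The projection is also surjective. For a geometric point $q$ of $P$, the fibre $\tilde H_q$ is a connected linear algebraic group. By the conjugacy of maximal tori, some conjugate of $u_q$ lies in a maximal torus containing $\Gm$, and hence in $\tilde Z_q$. As before, the conjugating element may be taken in $H_q$. So $\mu$ is smooth and surjective.

\smallskip
\noindent{\bf Step 3: $P_1$ is the hull of $M$.}
The open subscheme $H\subset P$ is stable under $H$, so $\mu^{-1}(H)=H\times M$. Thus $H\times M$ is smooth over $H$, and $M$ is smooth over $X$. Since $\mu$ is flat, $H\times M\subset H\times P_1$ is Hartogs. Since $H\to X$ is faithfully flat, $M\subset P_1$ is Hartogs, by Lemma \ref{hulls} a). Finally $P_1$ is affine over $X$, so $P_1=M^\sh$.
\end{proof}

We return to the notation of \S\ref{intro}, and first apply the theorem to $H=\Gf$ over $\Omega$. A geometric point $g$ of $G_K$ lies in $M$ if and only if $g\lambda g^{-1}$ takes values in $T$. The centralizer of $\lambda$ is $T$, so this means that $g\in N$. As $M$ is smooth and closed, we get $M=\Nf$. Hence $\Nf$ is a smooth subgroup scheme. Being normal as a scheme, it is the disjoint union of its irreducible components:
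\begin{equation}\label{Nw}
\Nf=\coprod_w\Nf_w,\qquad \Nf_1=\Tf .
\end{equation}
Here $w$ runs over the points of the finite \'etale $K$-scheme $W$.

\subsection{Proof of Theorem \ref{mt} b)}
If $\Gf^\sh$ is smooth, Theorem \ref{dynamic} provides smooth affine extensions of $\Tf$ and $\Uf^\pm$. These are their hulls, by Lemma \ref{hulls} b). If $\Nf^\sh$ is smooth, then so is its open and closed subscheme $\Tf^\sh$. So in proving either implication we may assume that $\Tf^\sh$ and $\Uf^{\pm\sh}$ are smooth.

Proposition \ref{neutral} then gives the open big cell and the group scheme $\Gf^\circ$. Apply Theorem \ref{key} to $H=\Gf^\circ$. The scheme $M$ is smooth and restricts to $\Nf$ over $\Omega$, so $M^\sh=\Nf^\sh$. We obtain a smooth surjection
\begin{equation}\label{cover}
\Gf^\circ\times\Nf^\sh\longrightarrow\Gf^\sh .
\end{equation}
The projection of its source to $\Nf^\sh$ is also a smooth surjection. Hence $\Gf^\sh$ is smooth over $X$ if and only if $\Nf^\sh$ is. \qed

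\subsection{Proof of Theorem \ref{mt} c)}
We keep $H=\Gf^\circ$, so that $M=\Nf^\sh\cap H$ and $Z=\Tf^\sh\cap H$. Centralizers of tori in connected linear algebraic groups are connected. So $Z$ has connected fibres, and it is the neutral component of both $\Tf^\sh$ and $M$.

By \eqref{cover}, $\Nf^\sh_{\bar x}$ meets every component of $\Gf^\sh_{\bar x}$. Every component of the closed fibre of a smooth $A$-scheme is met by an $A$-point. Therefore
\[
\pi_0(\Gf^\sh_{\bar x})=\Nf^\sh(A)/M(A),\qquad
\pi_0(\Tf^\sh_{\bar x})=\Tf^\sh(A)/Z(A),\qquad
M_{\bar x}/Z_{\bar x}=M(A)/Z(A).
\]
Since $A$ is normal and $\Nf^\sh$ is affine, $\Nf^\sh(A)$ consists of the elements of $N(\Frac A)$ which are integral at all height one primes. Thus $W'_x=\Nf^\sh(A)/\Tf^\sh(A)$. This gives the exact sequence, with $M_{\bar x}/Z_{\bar x}$ in place of $W_x$.

Now $\tilde Z_{\bar x}$ is commutative and is the centralizer of a torus, so it is a Cartan subgroup of $\tilde H_{\bar x}$. An element conjugates $\Gm$ into $\tilde Z_{\bar x}$ if and only if it normalizes $\tilde Z_{\bar x}$. So $M_{\bar x}/Z_{\bar x}$ is the Weyl group of $\tilde H_{\bar x}$. This is also the Weyl group of $H_{\bar x}$, because $\tilde H_{\bar x}/H_{\bar x}$ is a torus. \qed

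\section{Root groups and Weyl torsors over a regular base}\label{pieces}

From now on $X$ is regular.

\begin{prop}\label{rootgroups}
Assume that $\Phi$ is reduced or that $2$ is invertible on $X$. If every reflexive sheaf of rank one on $Y$ is locally free over $X$, then $\Uf^{\pm\sh}$ are smooth.
\end{prop}
\begin{proof}
For $a\in\Phi$ let $\cL_a$ be the $a$-weight space of $\Lie\Gf$, and put $\cL_{2a}=0$ if $2a\notin\Phi$. By (L2), the direct image of $\cL_a$ on $X$ is a reflexive sheaf of rank one on $Y_a$. So $\cL_a$ extends to a locally free sheaf on $X$. By (L1), $\Uf^\pm$ is the product of the closures $\Uf_a$ of the root groups of $G_K$, for $a$ non-divisible. By Lemma \ref{hulls} b), it is enough to show that $\Uf_a$ is isomorphic, as a scheme, to the total space $\Tot(\cL_a\oplus\cL_{2a})$.

The maximal split subtorus of $T_K$ grades the coordinate algebra of $\Uf_a$ as $R=\bigoplus_{m\ge0}R_m$, with $R_0=\cO_\Omega$. Let $I=R_{>0}$. Then $I/I^2$ is dual to $\cL_a\oplus\cL_{2a}$, and it equals $R_1\oplus(R_2/R_1^2)$.

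The map $I\to I/I^2$ has a graded splitting. This is clear if $2a\notin\Phi$. Otherwise $2$ is invertible. Inversion acts by $-1$ on $I/I^2$, hence by $+1$ on $R_1^2$, so its $(-1)$-eigenspace in $R_2$ is a complement to $R_1^2$. The splitting gives a graded surjection $\Sym(I/I^2)\to R$. It is injective at the generic point of $\Omega$ for reasons of dimension, and hence is an isomorphism.
\end{proof}

\begin{prop}\label{torsors}
Assume that $\Tf^\sh$ is smooth, and let $w$ be a point of $W$. There are open subschemes $\Omega_w\subset X_w$ of the normalization of $X$ in the residue field of $w$ such that:
\begin{enumerate}
\item[a)] $X_w$ is \'etale over $X$, and $\Omega_w$ is big in $X_w$;
\item[b)] $\Nf_w$ is a $\Tf$-torsor over $\Omega_w$, and $\Nf_w^\sh$ is its hull relative to $X_w$;
\item[c)] if $w\neq1$, the image of $X_w$ misses every $D_i$ with $f_i(0)>0$.
\end{enumerate}
\end{prop}
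\begin{proof}
By Theorem \ref{rigid}, $\cH=\underline{\mathrm{Hom}}(\Gm,\Tf^\sh)$ is an \'etale separated $X$-scheme. The map $(n,s)\mapsto n\cdot{}^sn^{-1}$ extends to $\Nf^\sh\times\Gm\to\Tf^\sh$, and it is a homomorphism in $s$ by \eqref{cocycle}. So it defines a morphism $\nu:\Nf^\sh\to\cH$.

Generically $\nu$ factors through the map $W\to\cH_K$, $w\mapsto w\lambda-\lambda$. This map is injective on geometric points, since $\lambda$ is regular. So $\nu$ sends $\Nf_w^\sh$ to the connected component $X'$ of $\cH$ with generic point $w$. By Zariski's main theorem, $X'$ is open in the normalization in the statement.

The morphism $\Nf_w\to X'$ is smooth, since $X'$ is \'etale over $X$. Let $\Omega_w$ be its image. We have $\nu(n)=\nu(n')$ if and only if $n^{-1}n'$ is fixed by $\Gm$, that is, lies in $\Tf$. So $\Nf_w\to\Omega_w$ is a $\Tf$-torsor. Let $X_w$ be obtained from $X'$ by removing the components of $X'-\Omega_w$ of codimension one. This gives a).

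As $X'$ is regular, $X_w$ is affine over $X'$. As $X'$ is separated over $X$, the scheme $\Nf_w^\sh$ is affine over $X'$. So the hulls of $\Nf_w$ relative to $X$, $X'$ and $X_w$ coincide, which gives b).

If $f_i(0)>0$, the geometric fibre of $\Tf$ at $\zeta_i$ has no nontrivial cocharacter. So only the zero section of $\cH$ has a point above $\zeta_i$. For $w\ne1$ the image of $X_w$ is then an open set which misses $\zeta_i$, and hence misses $D_i$.
\end{proof}

Combining this with Theorem \ref{mt} b), we get the following.

\begin{Cor}\label{reduction}
Assume that $\Tf^\sh$ and $\Uf^{\pm\sh}$ are smooth. Then $\Gf^\sh$ is smooth if and only if, for each $w\ne1$, the torsor $\Nf_w$ has a smooth hull over $X_w$. In checking this, one may remove from $X$ all the $D_i$ with $f_i(0)>0$.
\end{Cor}

\section{Proof of Theorem \ref{mt} when \texorpdfstring{$T$}{T} is tame}\label{tame}

We prove part a). By (L4) we may work in an \'etale neighbourhood of a point $x\in X$. By Theorem \ref{abhyankar}, we may assume that $X$ is affine and that $T_K$ is split by a Kummer covering $\tilde X\to X$. Here $\tilde X$ is regular, and the Galois group $\Gamma$ has order invertible on $X$. For a smooth affine $\tilde X$-scheme $V$ with a compatible action of $\Gamma$, put
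\[
\Res^\Gamma V:=(\Res_{\tilde X/X}V)^\Gamma .
\]
This is smooth and affine over $X$ by Theorem \ref{edixhoven}.

\smallskip
\noindent{\bf Step 1: The root groups.}
If $a$ and $2a$ are both in $\Phi$, then $L_a/L_{2a}$ is quadratic, so $|\Gamma|$ is even and $2$ is invertible. Each $Y_a$ is a quotient $q:\tilde X\to\tilde X/\Gamma_a$ by a subgroup of $\Gamma$. For a Weil divisor $E$ on $Y_a$ we have
\[
\cO_{Y_a}(E)=\big(q_*\cO_{\tilde X}(q^*E)\big)^{\Gamma_a}.
\]
The sheaf $\cO_{\tilde X}(q^*E)$ is invertible, so it is locally free over $X$. The invariants form a direct summand. Thus Proposition \ref{rootgroups} applies, and $\Uf^{\pm\sh}$ are smooth.

\smallskip
\noindent{\bf Step 2: The torus.}
Let $\tilde T$ be the split torus on $\tilde X$ which extends the pull-back of $T_K$, with its action of $\Gamma$. Consider the $\Gamma$-stable divisor
\begin{equation}\label{depth}
E=\sum_i\sum_{\xi\mapsto\zeta_i}\lceil e_\xi f_i(0)\rceil\,\overline{\{\xi\}}
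\end{equation}
on $\tilde X$, where $e_\xi$ is the ramification index. Let $\tilde T^E$ be the dilatation of $\tilde T$ along the unit section over $E$. It is a product of copies of $\{m\in\Tot(\cO(-E))\mid 1+m\text{ is invertible}\}$, so it is smooth and affine.

Put $\Tf'=\Res^\Gamma\tilde T^E$. It equals $T$ over $X_o$, and its points over the strict henselization of $X_i$ form the group $T_{f_i(0)}$ of \eqref{Tr}. So $\Tf$ is open in $\Tf'$, and $\Tf^\sh$ is smooth by Lemma \ref{hulls} c).

\smallskip
\noindent{\bf Step 3: The Weyl torsors.}
We apply Corollary \ref{reduction} and make the base change to $X_w$. Then $E=0$, and we must show that a $\Tf$-torsor $\Ef$ over a big open set $\Omega$ has a smooth hull.

The inclusion $\Tf\subset\Res^\Gamma\tilde T$ corresponds to a $\Gamma$-equivariant homomorphism $\Tf\times\tilde X\to\tilde T$. Push out $\Ef\times\tilde X$ along it. We get a $\Gamma$-equivariant $\tilde T$-torsor on a big open subset of $\tilde X$. Since $\tilde X$ is regular and $\tilde T$ is split, it extends to a $\tilde T$-torsor $\tilde\Ef$ on $\tilde X$. The action of $\Gamma$ extends by Lemma \ref{hulls} b).

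By construction there is a morphism $\Ef\to\Res^\Gamma\tilde\Ef$. \'Etale locally on $\Omega$ it is the open immersion $\Tf\to\Tf'$. So $\Ef$ is open in a smooth affine $X$-scheme, and Lemma \ref{hulls} c) shows that $\Ef^\sh$ is smooth. This completes the proof of Theorem \ref{mt}. \qed

\begin{Cor}\label{nonqs}
Let $\tilde X\to X$ be a finite covering of regular integral schemes, generically Galois with group $\Gamma$ of order invertible on $X$. Let $G_K$ be any connected reductive $K$-group which splits over the function field of $\tilde X$. Let $\tilde\Gf$ be the group scheme attached to a datum on $\tilde X$ for this split group, and assume that the Galois action extends to $\tilde\Gf$. Then the neutral component of $\Res^\Gamma\tilde\Gf$ extends, from a big open set, to a smooth affine group scheme on $X$.
\end{Cor}
\begin{proof}
The hull of $\tilde\Gf$ over $\tilde X$ is smooth by Theorem \ref{mt} a), and $\Gamma$ acts on it. The neutral component in question is open in $\Res^\Gamma(\tilde\Gf^\sh)$. Apply Lemma \ref{hulls} c).
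\end{proof}

\section{When the ramification is arbitrary}\label{wildsec}

We begin with a second criterion for smoothness of the hull. It shows that a faithful representation suffices, although the schematic closure of its image need not be flat \cite[3.2.15]{bt2}. This is the only place where Theorem \ref{etalelocus} is used.

\begin{prop}\label{linear}
Let $X$ be regular and excellent, and let $H$ be a smooth quasi-affine $X$-group scheme with connected fibres. Suppose that there is an unramified homomorphism $\rho:H\to H'$, for example a monomorphism, to an affine $X$-group scheme of finite type. Then $H^\sh$ is smooth.
\end{prop}
\begin{proof}
We may assume that $X$ is affine and integral. Let $V$ be the normalization of $H'$ in $H$. It is a normal integral scheme, and it is finite over $H'$ by excellence. By Zariski's main theorem, $H$ is open in $V$. Normalization commutes with smooth base change, so left translation extends to an action of $H$ on $V$. Its stabilizers lie in $\ker\rho$, and so are unramified. Hence $[V/H]$ is a normal Deligne-Mumford stack of finite type over $X$. It contains $[H/H]=X$ as a dense open substack.

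Choose an \'etale surjection $Q\to[V/H]$ from an affine scheme. Then $Q$ is normal and $Q\to X$ is \'etale on a dense open set. So its smooth locus is its \'etale locus, and by Theorem \ref{etalelocus} the inclusion of this locus in $Q$ is affine.

Let $V^{sm}$ be the locus where $V$ is smooth over $X$. The smooth loci of $V$ and $Q$ have the same preimage in $V\times_{[V/H]}Q$, which is an \'etale covering of $V$. By descent, $V^{sm}\to V$ is affine. So $H$ is open in the smooth affine $X$-scheme $V^{sm}$, and Lemma \ref{hulls} c) applies.
\end{proof}

\subsection{Proof of Theorem \ref{wild} a)}
We may replace $X$ by a connected affine \'etale $X$-scheme. Let $\cM$ be a reflexive sheaf of rank one on $Y_a$. Embed it in the $a$-weight space of $\Lie G_K$, which is a line over $L_a$. After enlarging $D$, it agrees over $X_o$ with the $a$-weight space of $\Lie G$.

The points of $Y_a$ above $\zeta_i$ correspond to the roots $b\in\Phi_{K_i}$ which restrict to $a$. These roots are linearly independent. Indeed, for a suitable basis, the absolute roots above $a$ are either simple roots or sums of disjoint pairs of simple roots, and the $b$ are their averages over disjoint orbits. So a linear function $f_i$ can take any prescribed values on them.

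By (L2), we can therefore choose a parahoric datum for which the $a$-weight space of $\Lie\Gf$ agrees with $\cM$ in codimension one. If $\Gf^\sh$ is smooth, then $\cM$ is the $a$-weight space of the vector bundle $\Lie\Gf^\sh$, because both are reflexive over $X$. So $\cM$ is locally free over $X$. \qed

\subsection{Proof of Theorem \ref{wild} b)}
By Proposition \ref{rootgroups}, $\Uf^{\pm\sh}$ are smooth. Let $Y'$ be the union of the $Y_a$ with $a$ simple. The simple coroots, or the fundamental coweights, form a Galois-stable basis of the cocharacters of $T$. So $T$ is the Weil restriction of $\Gm$ from $Y'$ over $X_o$.

Define $E$ on $Y'$ by the formula \eqref{depth}. By (CM), $\cO_{Y'}(-E)$ is locally free over $X$. The map $t\mapsto t-1$ identifies $\Tf$ with an open subscheme of its total space over $X$. Hence $\Tf^\sh$ is smooth.

By Corollary \ref{reduction} we may now assume that $E=0$, so that $\Tf$ is the restriction of $\Res_{Y'/X}\Gm$. The torsor $\Nf_w$ is then the scheme of generators of a line bundle on $Y'\times\Omega_w$. Let $\cM$ be the reflexive extension of this line bundle to $Y'\times X_w$. By (CM) it is locally free over $X_w$, and $\Nf_w$ is open in its total space over $X_w$. Lemma \ref{hulls} c) finishes the proof. \qed

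\subsection{Proof of Theorem \ref{wild} c)}
We saw in \S\ref{normalizer} that smoothness of $\Tf^\sh$ is necessary. Assume that it holds. By Proposition \ref{rootgroups} and Corollary \ref{reduction}, we may assume that all $f_i(0)$ vanish. By b), the same concave functions give smooth hulls for $G_\scn$ and $G_\ad$.

\subsubsection*{When $Y$ is regular}
Let $R$ be a strict henselization of a local ring of $\Omega$. The group $\Gf(R)$ is generated by $\Uf^\pm(R)$ and by $\Tf(R)$, which normalizes them. By (L3), it is the product of the image of $\Gf_\scn(R)$ with $\Tf(R)$. Hence $\Nf(R)$ is the product of the image of $\Nf_\scn(R)$ with $\Tf(R)$.

It follows that the open set $\Omega_w$ is the same for $G$ and $G_\scn$, and that $\Nf_w$ is the push-out of the $\Tf_\scn$-torsor $\Nf_{\scn,w}$. The latter corresponds to a line bundle on a big open subset of the regular scheme $Y'\times X_w$. This line bundle extends. It is then trivial locally on $X_w$, because $Y'$ is finite over $X$. So $\Nf_w^\sh$ is isomorphic to $\Tf^\sh\times X_w$ locally on $X_w$, and is smooth.

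\subsubsection*{When the order $m$ of the centre of $G_\scn$ is invertible}
Let $\delta:G\to T$ be the homomorphism which is trivial on the derived group and is the $m$-th power on the maximal central torus. The map $t\mapsto t^m\delta(t)^{-1}$ kills the centre of $G$, so it factors through a homomorphism $\varepsilon:T_\ad\to T$. By the N\'eron mapping property, $\delta$ and $\varepsilon$ extend to $\Gf\to\Tf$ and $\Tf_\ad\to\Tf$, and so to the hulls. Together with (L3), this gives a homomorphism
\[
\rho:\Gf^\circ\longrightarrow\Gf_\ad^\sh\times\Tf^\sh .
\]
On the Lie algebra of each fibre, $\rho$ respects the weights of $\Gm$. It is injective in nonzero weights by (L3). It is injective in weight zero because $t^m=\varepsilon(t_\ad)\delta(t)$ and $m$ is invertible. So $\rho$ is unramified, and Proposition \ref{linear} applies. \qed

\section{Disconnected fibres, and a datum with no affine extension}\label{examples}

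\subsection{When \texorpdfstring{$\dim(X)=2$}{dim(X)=2}}
Both outer terms in Theorem \ref{mt} c) can be nontrivial. In the next two examples $X=\Spec\mathbb C[x,y]$, $D_0=\{x=0\}$ and $D_1=\{y=0\}$.

\begin{ex}\label{g2}
Let $G$ be split of type $G_2$, and let $\lambda_0,\lambda_1$ be a basis of the cocharacter lattice. Take the parahoric datum given by the points $\theta_i=\lambda_i/2$, so that $f_i(a)=\lceil-a(\theta_i)\rceil$. Let $\dot w\in N(\mathbb C)$ represent $-1\in W$, and put
\[
n=\lambda_0(x)^{-1}\lambda_1(y)^{-1}\dot w\in N(X_o).
\]
On the apartment at $D_i$ this element acts by $\theta\mapsto\lambda_i-\theta$, so it fixes $\theta_i$. As $G$ is simply connected, it lies in the parahoric subgroup. Thus $-1$ belongs to the group $W'$ at the origin.

On the other hand, no root is divisible by $2$ in the character lattice. So each root $a$ satisfies $f_i(a)+f_i(-a)=1$ for some $i$. Opposite root spaces therefore commute in the Lie algebra of the fibre at the origin. The neutral component of this fibre is thus solvable, and its Weyl group is trivial.

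By Theorem \ref{mt} c), the fibre of $\Gf^\sh$ at the origin is disconnected. Hence no smooth affine group scheme with connected fibres interpolates this datum. The datum satisfies the hypotheses of \cite[Theorem 1.2]{bp2} and of the parahoric case of \cite{bp}. So in those statements affineness and connectedness of all fibres cannot both be kept.
\end{ex}

\begin{ex}
Let $\tilde X=\Spec\mathbb C[\sqrt x,\sqrt y]$, and let $\Tf'$ be the kernel of the norm $\Res_{\tilde X/X}\Gm\to\Gm$. It is smooth and affine. Take $G=T=\Tf'|_{X_o}$ with its connected N\'eron models, so that $\Tf^\sh$ is open in $\Tf'$.

Over the generic point of $D_0$, the neutral component of $\Tf'$ is defined by $\Nm_{\mathbb C(\sqrt y)/\mathbb C(y)}(t\bmod\sqrt x)=1$. It contains $-1$, and the same holds for $D_1$. So $-1$ is a section of $\Tf^\sh$. At the origin the neutral component is defined by $t(0)=1$, and does not contain $-1$.
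\end{ex}

\subsection{When \texorpdfstring{$\dim(X)=3$}{dim(X)=3}: proof of Theorem \ref{counter}}
Put $A=k[x,y,z]$ and $B=A[u]/(u^2-zu+xy)$. The equation reads $u(z-u)=xy$. So $B$ is normal, and its only singular point is the origin. It is \'etale over $A$ where $z^2-4xy$ is invertible. Let $\Omega$ be the complement of the origin in $X$, and let $\Omega'$ be its preimage in $\Spec B$.

\smallskip
\noindent{\bf Step 1: The datum.}
Consider the ideals
\[
I=Ax\oplus Au,\qquad I'=Ax\oplus A(z-u)
\]
of $B$. We have $II'=x\cdot(x,y,z,u)$. So on $\Omega'$ the ideal $I$ is invertible, with inverse $x^{-1}I'$. Put
\[
\Gf=\Res_{\Omega'/\Omega}\PGL(\cO\oplus I).
\]
Over $X_o$ this is the Weil restriction of $\PGL_2$. Over each $X_i$ it is a product of Weil restrictions of hyperspecial models containing the diagonal torus. So it is the group scheme of a parahoric datum.

The modules $B$, $I$ and $I'$ are free over $A$. Hence $\Tf^\sh=\Res_{B/A}\Gm$, and $\Uf^{\pm\sh}$ are the total spaces of $I$ and $x^{-1}I'$ over $X$. These are smooth with connected fibres, so a) follows from Proposition \ref{neutral}.

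\smallskip
\noindent{\bf Step 2: The Weyl torsor.}
Let $w$ be the point of $W$ represented by the antidiagonal matrices in $\PGL_2(L)$. An antidiagonal automorphism of $\cO\oplus I$ consists of a generator of $I$ and a generator of $I^{-1}$. Modulo scalars it is determined by their ratio. So $\Nf_w$ is the Weil restriction of the scheme of generators of $I^2$ on $\Omega'$.

The $A$-module of triples $(p,q,r)$ with $yp-zq+xr=0$ is generated by the Koszul relations $(z,y,0)$, $(x,0,-y)$ and $(0,x,z)$. The map $(p,q,r)\mapsto pu-qx$ is injective on this module, and sends these generators to $u^2$, $xu$ and $-x^2$. It therefore identifies this module with $I^2$. So over $\Omega$ the total space of $I^2$ is the vector bundle $\{yp-zq+xr=0\}$. On it we have
\[
\Nm_{B/A}(pu-qx)=p^2xy-pqxz+q^2x^2=x^2(q^2-pr).
\]
The inclusion $I\subset B$ has determinant $x$. Hence over $\Omega$ the inclusion $I^2\subset B$ has determinant $x^2$, up to a unit. So $pu-qx$ generates $I^2$ exactly where $q^2-pr$ is invertible. Thus $\Nf_w$ is the restriction to $\Omega$ of the affine $X$-scheme
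\[
\Sigma=\{(x,y,z,p,q,r)\in\mathbb A^6_k\mid yp-zq+xr=0,\ q^2-pr\ne0\}.
\]

\smallskip
\noindent{\bf Step 3: Its hull is not flat.}
The projection to $(p,q,r)$ makes $\Sigma$ a vector bundle of rank two over $\{q^2\neq pr\}$. So $\Sigma$ is a smooth irreducible $k$-variety of dimension five. Its fibre over the origin of $X$ has dimension three, hence codimension two. Therefore $\Nf_w^\sh=\Sigma$. The generic fibre of $\Sigma\to X$ has dimension two, so $\Sigma$ is not flat over $X$.

By \eqref{cover}, $\Gf^\circ\times\Sigma$ is smooth over $\Gf^\sh$. If $\Gf^\sh$ were flat over $X$, then so would be $\Gf^\circ\times\Sigma$, and hence $\Sigma$. So $\Gf^\sh$ is not flat, and by Lemma \ref{hulls} b) the datum has no flat affine interpolation. The last assertion of the theorem follows from Proposition \ref{linear}. \qed

\subsection{On the hypotheses of Theorem \ref{wild}}
Parts b) and c) of Theorem \ref{mt} apply to every datum. The more explicit Theorem \ref{wild} leaves out odd unitary groups when $2$ is not invertible, much as \cite{fhlr} does in dimension two. It also does not decide when $\Tf^\sh$ is smooth for a torus which is neither tame nor induced. We do not know whether (CM) alone suffices in its part c).

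\appendix
\section{Results quoted in the proofs}

\begin{thm}[{\cite[IX 3.6, XI 4.2]{sga3}}]\label{rigid}
Let $H$ be a smooth group scheme over a ring $R$, and let $J\subset R$ be a nilpotent ideal. Every homomorphism $\Gm\to H$ over $R/J$ lifts to $R$. Two lifts are conjugate by an element of $H(R)$ which is trivial modulo $J$. If $H$ is also affine, then $\underline{\mathrm{Hom}}(\Gm,H)$ is a smooth separated $R$-scheme. In particular it is \'etale if $H$ is moreover commutative.
\end{thm}

\begin{thm}[{\cite[2.1.8, 2.1.11, A.8.10]{cgp}}]\label{dynamic}
Let $\Gm$ act by automorphisms on a smooth separated group scheme $H$ of finite presentation. The fixed subgroup $Z$ is smooth and closed. Suppose that $H$ is affine. Then the subgroups $H^+$ and $H^-$ of points contracted to the unit as $s\to0$, respectively $s\to\infty$, are smooth and closed, and the multiplication $H^-\times Z\times H^+\to H$ is an open immersion. These subgroups commute with base change.
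\end{thm}

\begin{thm}[{\cite[7.6]{blr}, \cite[3.1, 3.4]{edi}}]\label{edixhoven}
Weil restriction along a finite locally free morphism preserves smooth affine schemes. If a finite group of order invertible on $X$ acts on a smooth affine $X$-scheme, then the fixed point scheme is closed and is smooth over $X$.
\end{thm}

\begin{thm}[{Purity and Abhyankar's lemma, \cite[X 3.1, XIII 5.2, 5.3]{sga1}}]\label{abhyankar}
Let $A$ be a strictly henselian regular local ring, and let $t_1,\dots,t_r$ be part of a regular system of parameters. Consider a finite separable extension of $\Frac A$ which is tamely ramified at the primes $(t_j)$ and unramified at all other primes of height one. It is contained in the fraction field of the regular ring $A[t_1^{1/e},\dots,t_r^{1/e}]$, for some $e$ invertible in $A$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.5]{zel}; over a field, \cite[Tag 0ECD]{stacks}}]\label{etalelocus}
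Let $Q\to X$ be a morphism of finite type, with $Q$ normal and $X$ excellent and regular. Let $Q'\subset Q$ be the largest open subscheme which is \'etale over $X$. Then $Q'\to Q$ is an affine morphism.
\end{thm}

\section*{Index of Notations}
\small
\begin{center}
\begin{tabular}{ll}
\hline
Notation & Defined in\\
\hline
$X_o$, $X_i$, $K_i$, $N$, $W$, $\Tf$, $\Nf$, $\Uf^\pm$ & \S\ref{intro}\\
$V^\sh$ & \eqref{hull}\\
$W_x$, $W'_x$ & Theorem \ref{mt}\\
$\Phi$, $L_a$, $Y_a$, $Y$ & \eqref{rootcover}\\
$\Gf_f$, $\Tf_r$, $\Uf_{b,f}$ & \S\ref{local}\\
$\Gf$, $\Omega$, $\lambda$, ${}^sg$, $\Cf$ & \S\ref{bigopen}, \eqref{cell}\\
$\Gf^\circ$ & Proposition \ref{neutral}\\
$\Nf_w$, $\Omega_w$, $X_w$ & \eqref{Nw}, Proposition \ref{torsors}\\
\hline
\end{tabular}
\end{center}
\normalsize

\end{document}
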